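# A short proof of the speed thresholds for transition fronts in cooperative KPP systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vo and Trang, extending work of Nadin and Rossi, found existence and nonexistence thresholds for the least mean speed of transition fronts in cooperative KPP systems that are periodic in space and depend arbitrarily on time. We give a much shorter proof, under the same hypotheses and with the same thresholds. Both thresholds are read off from one compact family of convex functions. Nonexistence follows from one inequality for a truncated Gaussian, and existence from three comparisons on half-spaces. We also recover their theorems on almost periodic media and on critical fronts.

## 1. Introduction

### Setting

Consider, for $u=(u_1,\dots,u_m)$ and $(t,x)\in\mathbb R\times\mathbb R^N$, the system
$$
Lu=F(t,x,u),\qquad (Lu)_i=\partial_tu_i-\operatorname{Tr}(A^iD^2u_i)+q_i\cdot Du_i. \tag{1}
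$$
Inequalities between vectors are componentwise, $|u|=\max_i|u_i|$, and a scalar $f$ also stands for the vector $(f,\dots,f)$. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$ with $C$ independent of $(t,x)$.

We assume the following.

- **(H1)** $A^i$, $q_i$ and $F$ are periodic in $x$, with common periods. The fields $A^i(t,x)$ and $q_i(t,x)$ are bounded and uniformly $C^{\alpha/2,\alpha}$. The matrices $A^i$ are symmetric and uniformly elliptic.
- **(H2)** $F$ is measurable in $(t,x)$ and uniformly Lipschitz in $u\in[0,1]^m$, and $F_i$ is nondecreasing in $u_j$ for $j\ne i$. Moreover $F(t,x,0)=F(t,x,1)=0$, and $\inf_{t,x,i}F_i(t,x,s)>0$ for each scalar $s\in(0,1)$.
- **(H3)** The entries of $\mu=D_uF(t,x,0)$ lie between two positive constants. For some $K>0$ and $\delta,\nu\in(0,1]$,
$$
F\le\mu u\ \text{ on }[0,1]^m,\qquad F_i\ge(\mu u)_i-Ku_i^{1+\nu}\ \text{ on }[0,\delta]^m .
$$

These conditions follow from the hypotheses of [VT, Theorem 3], where $m=2$.

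Fix a unit vector $e$ and put $z=x\cdot e$. Let $X:\mathbb R\to\mathbb R$ be Lipschitz. A *front with speed* $c=X'$ is an entire solution $0<u\le1$ of (1) that tends uniformly to $1$ as $z-X(t)\to-\infty$ and to $0$ as $z-X(t)\to+\infty$. The *least mean* of $c\in L^\infty(\mathbb R)$ is
$$
\lfloor c\rfloor=\lim_{T\to\infty}\inf_s\frac1T\int_s^{s+T}c .
$$
The upper mean is $\lceil c\rceil=-\lfloor -c\rfloor$. If the two agree, $c$ has a *uniform mean*.

### The thresholds

Put $\mathcal L=L-\mu$ and $P_\lambda w=e^{\lambda z}\mathcal L(e^{-\lambda z}w)$. The generalized principal eigenvalue is
$$
\kappa(\lambda)=\inf\{k:\ P_\lambda w\le kw\text{ for some }w\in W^{1,2}_{N+1,\rm loc}\text{ with }w,Dw\text{ bounded and }\inf w>0\}.
$$
Dropping the bound on $Dw$ defines $\underline k(\lambda)\le\kappa(\lambda)$. The lower threshold is
$$
c_*=\inf_{\lambda>0}\frac{-\kappa(\lambda)}{\lambda}.
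$$

We show in Section 4 that $P_\lambda\eta=0$ has a positive, $x$-periodic entire solution $\eta_\lambda$, and that $\eta_\lambda\asymp e^{G_\lambda(t)}$ for a Lipschitz function $G_\lambda$. Different choices change $G_\lambda$ only by a bounded function, which affects neither means nor fronts. For $\lambda>0$ put $X_\lambda=G_\lambda/\lambda$ and $c_\lambda=X_\lambda'$. The upper threshold is $c^*=\lfloor c_{\lambda^*}\rfloor$, where
$$
\lambda^*=\sup\{\lambda>0:\ \lfloor c_\lambda-c_\beta\rfloor>0\text{ for all }\beta>\lambda\text{ close enough to }\lambda\}.
$$
These are the thresholds of [VT]. The main theorem there, Theorem 3, is the following.

**Theorem 1.** *Assume (H1)–(H3). Then $0<\lambda^*<\infty$, the infimum defining $c_*$ is attained, and:*

1. *for every $\gamma>c^*$ there are $\lambda\in(0,\lambda^*)$ with $\lfloor c_\lambda\rfloor=\gamma$ and a front with speed $c_\lambda$;*
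2. *the speed $c$ of every front satisfies $\lfloor c\rfloor\ge c_*$.*

We also prove its two complements, Theorems 5 and 6 of [VT]. Let $J(v)$ be the average of $\sum_iv_i$ over a period cell, and put $b_\lambda(t)=\frac{d}{dt}\log J(\eta_\lambda(t))$.

**Theorem 2.** *Assume also that $\mu$ is uniformly $C^{\alpha/2,\alpha}$, and that $A^i,q_i,\mu$ are almost periodic in $t$, uniformly in $x$.*

1. *Every $c_\lambda$ has a uniform mean, $\underline k=\kappa$ is concave, and $c^*=c_*$.*
2. *If $A^i,q_i,F$ have a common period in $t$, there is a front with constant speed $c^*$.*
3. *Let $\lambda>0$ minimize $\lfloor c_\lambda\rfloor$. Suppose that $\lfloor c_\beta\rfloor>\lfloor c_\lambda\rfloor$ for some $\beta\in(\lambda,(1+\nu)\lambda)$, and that $\partial_\lambda b_\lambda-b_\lambda/\lambda$ has a bounded primitive in $t$. Then there is a front with speed $b_\lambda/\lambda$, whose uniform mean is $c^*$.*

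The diffusion and large-drift asymptotics in [VT] are separate results and are not treated here.

### Previous work and what is new

For scalar equations, Theorem 1 is due to Nadin and Rossi [NR2], after special cases in [S, NR1, RR]. Their nonexistence theorem needs no periodicity and allows more general reactions. For systems periodic in both space and time, see [FYZ, GN]. To my knowledge, the only earlier proof of Theorem 1 for systems is that of [VT], which follows the scheme of [NR2].

The contribution of this paper is the proof. It replaces the earlier steps as follows.

| Part | Earlier proof | This proof |
|---|---|---|
| Nonexistence | Subsolutions with two decay rates; gluing over a finite cover of rates; an a priori exponential lower bound on the front; weak-$*$ limits of the speed and of the equation; semicontinuity of $\kappa$ via an auxiliary semilinear problem | One Gaussian inequality, (5), uniform in the starting time |
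| Thresholds | Separate lemmas on uniqueness of $\eta_\lambda$, continuity of $\lfloor c_\lambda\rfloor$, admissible rates, and $\kappa=\underline k$ | Formulas (9) and (10): minima over a compact family of convex functions |
| Existence | A duality formula for the least mean; glued generalized sub- and supersolutions; limits of translates and the strong maximum principle behind the front | An explicit integral and three comparisons, with no gluing |
| $c^*=c_*$ | Construction of an almost periodic principal bundle | Continuous dependence on a fixed time interval |

Several ideas are borrowed. The solutions $\eta_\lambda$, their Harnack estimate, and the use of a difference of two exponential solutions as a subsolution are as in [NR2]. Working with the time-$T$ map goes back to Weinberger [W]. The idea that a profile with slowly varying logarithmic slope behaves locally like an exponential also underlies the homogenization method of [BN]. The critical barriers use the classical derivative in $\lambda$, as in [H, VT]. Birkhoff's theorem, needed only for Theorem 2(3), is also used in [VT].

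### Standard tools

Solutions are strong: continuous, and locally in $W^{1,2}_{N+1}$. We extend $F$ to $u\in\mathbb R^m$ by truncating each $u_i$ to $[0,1]$. The extension is Lipschitz and cooperative. The proof of Theorem 1 uses only the following facts.

- **Comparison.** For (1) and for linear cooperative systems, a subsolution and a supersolution of at most exponential growth in $x$ are ordered if they are ordered on the parabolic boundary. We use this on $\mathbb R^N$ and on half-spaces bounded by $\{z=X(t)\}$ with $X$ Lipschitz. The shift $x\mapsto x-X(t)e$ makes such a half-space stationary and only adds a bounded drift.
- **Solvability and estimates.** The Cauchy problem is solvable for continuous data of at most exponential growth, and the $W^{1,2}_p$ estimates hold [L, Chapter VII]. They give interior gradient bounds and compactness of locally bounded families of solutions.
- **Harnack's inequality** [FP, Theorem 3.9]. Consider a linear system with the principal part of $L$, bounded lower-order coefficients, and coupling only in the zero-order terms, with off-diagonal entries bounded below by a positive constant. For every ball $B$, nonnegative solutions on $[t-1,t]\times\mathbb R^N$ satisfy
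$$
\max_i\sup_B\eta_i(t-\tfrac12,\cdot)\le C\min_i\inf_B\eta_i(t,\cdot).
$$
Here $C$ depends only on $B$, $N$, $m$ and the bounds on the coefficients.

## 2. Growth rates of exponentials

Let $f\in C(\mathbb R)$ grow at most exponentially. For $s<t$, let $U(t,s)f$ be the value at time $t$ of the solution of $\mathcal Lv=0$ with $v(s,x)=f(z)$. The map $U(t,s)$ is linear and positive. For $\omega=(s,t,x,i)$ and $\lambda\in\mathbb R$, define
$$
h_\omega(\lambda)=\frac1{t-s}\log\Big(e^{\lambda z}\,[U(t,s)e^{-\lambda\,\cdot}]_i(x)\Big).
$$
By Hölder's inequality, $h_\omega$ is convex. Comparison with the functions $e^{k(t-s)-\lambda z}$ shows that $h_\omega(\lambda)$ lies between the infimum and the supremum of $\lambda^2e\cdot A^ie+\lambda q_i\cdot e+\sum_j\mu_{ij}$. Hence, for some $C_0$,
$$
C_0^{-1}(1+\lambda^2)-C_0|\lambda|\le h_\omega(\lambda)\le C_0(1+\lambda^2). \tag{2}
$$
The functions $h_\omega$ are therefore precompact for locally uniform convergence. Let
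$$
\mathcal H=\{\text{limits of sequences }h_{\omega_n}\text{ with }t_n-s_n\to\infty\}.
$$
This is a nonempty compact family of convex functions, all satisfying (2).

Suppose that $w$ is bounded, $\inf w>0$ and $P_\lambda w\le kw$. Then $e^{-k(t-s)-\lambda z}w/\|w\|_\infty$ is a subsolution for $\mathcal L$ that lies below $e^{-\lambda z}$ at time $s$. Thus $h_\omega(\lambda)\ge-k-C/(t-s)$, and so
$$
H\ge-\underline k\ge-\kappa\qquad\text{for every }H\in\mathcal H. \tag{3}
$$

## 3. The lower bound: proof of Theorem 1(2)

This section uses neither periodicity nor Harnack's inequality. Fix $\gamma<c_*$. Every $H\in\mathcal H$ satisfies $H(\lambda)>\gamma\lambda$ for all $\lambda\ge0$, by (3) if $\lambda>0$ and by (2) if $\lambda=0$.

**Step 1: exponentials grow in the frame of speed $\gamma$.** There is $T>0$ such that
$$
T\big(h_\omega(\lambda)-\gamma\lambda\big)\ge2+\lambda\qquad\text{whenever }t-s=T\text{ and }\lambda\ge0 .
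$$
Otherwise there are $\omega_n$ with $t_n-s_n=n$ and $\lambda_n\ge0$ such that $h_{\omega_n}(\lambda_n)-\gamma\lambda_n<(2+\lambda_n)/n$. By (2), the $\lambda_n$ are bounded. A subsequence then gives $H\in\mathcal H$ and $\lambda\ge0$ with $H(\lambda)\le\gamma\lambda$, a contradiction.

For fixed $s,x,i$, consider the positive linear functional
$$
\Pi[f]=[U(s+T,s)f(\cdot-z+\gamma T)]_i(x)
$$
on functions $f=f(y)$ of one real variable. We have $\Pi[e^{-\lambda y}]=e^{T(h_\omega(\lambda)-\gamma\lambda)}$ with $\omega=(s,s+T,x,i)$. Put $\ell=C_0T$. By the choice of $T$, by (2), and by $y^2\le e^y+e^{-y}$,
$$
\Pi[e^{-\lambda y}]\ge e^{2+\lambda},\qquad \Pi[1]\le e^\ell,\qquad \Pi[y^2e^{-\lambda y}]\le C_1\qquad(0\le\lambda\le2\ell), \tag{4}
$$
where $C_1$ is independent of $s,x,i$.

**Step 2: so does a truncated Gaussian.** Put
$$
\varepsilon=\min(1/C_1,\ell/2),\qquad r_0=\ell/\varepsilon,\qquad \psi(r)=e^{-\varepsilon r_+^2},\qquad g=(\psi-\psi(r_0))_+ .
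$$
We claim that
$$
\Pi[g(r+y)]\ge2g(r)\qquad\text{for all }r\in\mathbb R. \tag{5}
$$
For $r\ge r_0$ the right side vanishes. For $r<r_0$, put $\lambda=2\varepsilon r_+\in[0,2\ell)$. Since $(r+y)_+^2\le(r_++y)^2$,
$$
\psi(r+y)\ge\psi(r)e^{-\lambda y}(1-\varepsilon y^2).
$$
Since $4\varepsilon\le2\ell$,
$$
\psi(r_0)/\psi(r)=e^{-(2\ell-\lambda)(2\ell+\lambda)/(4\varepsilon)}\le e^{\lambda-2\ell}.
$$
Now $g\ge\psi-\psi(r_0)$ and (4) give
$$
\Pi[g(r+y)]\ge\psi(r)\big(e^{2+\lambda}-1-e^{\lambda}\big)\ge2\psi(r)\ge2g(r).
$$

**Step 3: the nonlinear system.** Choose $\sigma>0$ with $\sigma e^\ell\le\delta$ and $KT(\sigma e^\ell)^\nu\le\log2$. For any $s,a\in\mathbb R$, let $v$ solve (1) with $v(s,x)=\sigma g(z-a)$.

Since $\mathcal Lv\le0$, (2) gives $0\le v\le\sigma e^\ell$ on $[s,s+T]$. By (H3), $2^{(t-s)/T}v$ is then a supersolution for $\mathcal L$ on this interval. Hence (5) gives
$$
v_i(s+T,x)\ge\tfrac\sigma2\,\Pi[g(z-a-\gamma T+y)]\ge\sigma g(z-a-\gamma T). \tag{6}
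$$

Now let $u$ be a front with speed $c=X'$. Choose $R$ such that $u\ge\sigma$ where $z-X(t)\le-R$, and $u<\sigma g(0)$ where $z-X(t)\ge R$. For every $s$ we have $u(s,x)\ge\sigma g(z-a)$ with $a=X(s)-R-r_0$. Comparison and iteration of (6) give $u(s+nT,x)\ge\sigma g(0)$ on $\{z=a+n\gamma T\}$. Therefore
$$
X(s+nT)-X(s)\ge n\gamma T-2R-r_0\qquad\text{for all }s\in\mathbb R,\ n\in\mathbb N .
$$
Thus $\lfloor c\rfloor\ge\gamma$, and $\gamma<c_*$ was arbitrary. ∎

## 4. The thresholds in terms of $\mathcal H$

**Exponential solutions.** Fix $\lambda\in\mathbb R$, and let $\eta$ be a positive $x$-periodic solution of $P_\lambda\eta=0$ for $t\ge t_0$. Maxima and minima below are over $i$ and $x$. By comparison and (2), $\max\eta(t)$ grows at most exponentially and $\min\eta(t)$ decays at most exponentially. Harnack's inequality on a ball containing a period cell gives $\max\eta(t-\frac12)\le C\min\eta(t)$ for $t\ge t_0+1$. Together these yield
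$$
\max\eta(t)\le Ce^{C|t-t'|}\min\eta(t')\qquad(t,t'\ge t_0+1), \tag{7}
$$
with $C$ locally uniform in $\lambda$.

Take the solutions with constant data at time $-n$, normalized by $\max\eta(0)=1$. By (7), a subsequence converges to a positive periodic entire solution $\eta_\lambda$. Let $G_\lambda$ interpolate linearly the values $\log\max\eta_\lambda(n)$, $n\in\mathbb Z$. By (7), $G_\lambda$ is Lipschitz and $\eta_\lambda\asymp e^{G_\lambda}$. Put
$$
E_\lambda=e^{-\lambda z}\eta_\lambda,\qquad\text{so that}\qquad \mathcal LE_\lambda=0,\qquad E_\lambda\asymp e^{G_\lambda(t)-\lambda z}.
$$
Comparing $E_\lambda(t)$ with multiples of $U(t,s)e^{-\lambda\,\cdot}$ gives, uniformly in $\omega$,
$$
G_\lambda(t)-G_\lambda(s)=(t-s)h_\omega(\lambda)+O(1). \tag{8}
$$
This holds for any choice of $\eta_\lambda$ and $G_\lambda$, so $G_\lambda$ is determined up to a bounded function.

**Least means.** By (8) and the definition of $\mathcal H$,
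$$
\lfloor G_\lambda'\rfloor=\min_{H\in\mathcal H}H(\lambda),\qquad
\lfloor c_\lambda-c_\beta\rfloor=\min_{H\in\mathcal H}\Big(\frac{H(\lambda)}\lambda-\frac{H(\beta)}\beta\Big), \tag{9}
$$
where $\lambda,\beta>0$ in the second formula.

For any $T>0$, the function $w=\eta_\lambda\exp\big(-\frac1T\int_t^{t+T}G_\lambda\big)$ satisfies $w\asymp1$ and
$$
P_\lambda w=-\frac{G_\lambda(t+T)-G_\lambda(t)}{T}\,w .
$$
Its gradient is bounded by the interior estimates. Letting $T\to\infty$ gives $\kappa(\lambda)\le-\lfloor G_\lambda'\rfloor$. With (3) and (9), we obtain
$$
-\kappa(\lambda)=-\underline k(\lambda)=\min_{H\in\mathcal H}H(\lambda). \tag{10}
$$
By compactness of $\mathcal H$ and (2), the function $\lfloor c_\lambda\rfloor=-\kappa(\lambda)/\lambda$ is continuous on $(0,\infty)$ and tends to $+\infty$ at both ends. In particular, $c_*$ is attained.

**The rate $\lambda^*$.** For $H\in\mathcal H$, let $\lambda_H$ be the smallest minimizer of $H(\lambda)/\lambda$ on $(0,\infty)$. By (2), all the $\lambda_H$ lie in one compact subset of $(0,\infty)$. Since $r\mapsto rH(1/r)$ is convex, $H(\lambda)/\lambda$ is strictly decreasing on $(0,\lambda_H]$ and nondecreasing on $[\lambda_H,\infty)$.

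By (9), $\lfloor c_\lambda-c_\beta\rfloor$ is therefore positive if $\lambda<\beta\le\inf_H\lambda_H$, and nonpositive if $\inf_H\lambda_H<\lambda<\beta$. Hence
$$
\lambda^*=\inf_{H\in\mathcal H}\lambda_H\in(0,\infty),\qquad \lfloor c_\lambda-c_\beta\rfloor>0\quad\text{for }0<\lambda<\beta\le\lambda^*. \tag{11}
$$

## 5. Construction of fronts: proof of Theorem 1(1)

The case $j=1$ of the next lemma is needed only for critical fronts.

**Lemma 3.** *Let $X$ be Lipschitz, $\rho=z-X(t)$, $0<\beta<(1+\nu)\lambda$, $j\in\{0,1\}$ and $R>0$. Suppose that $W$ and $w$ satisfy*
$$
\mathcal LW=0,\qquad-\mathcal Lw\asymp e^{-\beta\rho},
$$
*that $w$ is bounded on $\{\rho\ge0\}$ and nonpositive on $\{\rho=0\}$, and that $W\asymp w\asymp\rho^je^{-\lambda\rho}$ on $\{\rho\ge R\}$. Then there is a front with speed $X'$.*

*Proof.* We use three barriers, each on its own half-space.

*On $\{\rho\ge0\}$.* Here $|w|^{1+\nu}\le Ce^{-\beta\rho}$. So for small $\sigma>0$ we have $|\sigma w|\le\delta$ and
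$$
L(\sigma w)\le\mu\sigma w-K|\sigma w|^{1+\nu}\le F(t,x,\sigma w_+)=F(t,x,\sigma w).
$$
The second inequality uses (H3) and $\mu w\le\mu w_+$. Thus $\sigma w$ is a subsolution of (1). Fix $\theta_0\in(0,1)$ with $\sigma w\ge\theta_0$ on $\{\rho=R\}$.

*On $\{\rho\ge R\}$.* Choose $M$ such that $MW\ge\sigma w$ there and $MW\ge1$ on $\{\rho=R\}$.

*On $\{\rho\le R\}$.* For $\theta\in(\theta_0,1)$ put
$$
\varphi_\theta=\theta-(\theta-\theta_0)e^{\varepsilon(\rho-R)}.
$$
This function takes values in $[\theta_0,\theta]$. By (H2), $s\mapsto\inf_{t,x,i}F_i(t,x,s)$ is continuous and positive on that interval. Since $L\varphi_\theta=O(\varepsilon)$, the function $\varphi_\theta$ is a subsolution of (1) for small $\varepsilon=\varepsilon(\theta)>0$.

Let $u^n$ solve (1) for $t>-n$, with initial value $1$ where $\rho\le R$ and $\min(1,MW)$ where $\rho\ge R$. Then $0\le u^n\le1$ and $\mathcal Lu^n\le0$. Three applications of the comparison principle give
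$$
u^n\le MW\ \text{ on }\{\rho\ge R\},\qquad u^n\ge\sigma w\ \text{ on }\{\rho\ge0\},\qquad u^n\ge\varphi_\theta\ \text{ on }\{\rho\le R\}.
$$
The second inequality supplies the boundary condition for the third.

A subsequence of $u^n$ converges to an entire solution $u\le1$ with the same three bounds. They show that $u>0$ and that $u\to0$ uniformly as $\rho\to+\infty$. Since $\theta$ is arbitrarily close to $1$, they also show that $u\to1$ uniformly as $\rho\to-\infty$. ∎

*Proof of Theorem 1(1).* Let $\gamma>c^*=\lfloor c_{\lambda^*}\rfloor$. Since $\lfloor c_\lambda\rfloor$ is continuous and tends to $+\infty$ as $\lambda\to0$, there is $\lambda\in(0,\lambda^*)$ with $\lfloor c_\lambda\rfloor=\gamma$. Choose $\beta$ with $\lambda<\beta<\min(\lambda^*,(1+\nu)\lambda)$, and put
$$
\rho=z-X_\lambda(t),\qquad Y=\beta(X_\lambda-X_\beta).
$$
Then $e^YE_\beta\asymp e^{-\beta\rho}$.

The function $Y$ is Lipschitz, and $\lfloor Y'\rfloor>0$ by (11). So for some $\varepsilon>0$ we have $Y(t)-Y(s)\ge\varepsilon(t-s)-C$ whenever $s\le t$. It follows that $\int_{-\infty}^te^Y\asymp e^{Y(t)}$. Thus
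$$
V=\Big(\int_{-\infty}^te^{Y}\Big)E_\beta\qquad\text{satisfies}\qquad V\asymp e^{-\beta\rho},\qquad\mathcal LV=e^YE_\beta\asymp e^{-\beta\rho}.
$$
Apply Lemma 3 with $j=0$, $W=E_\lambda$ and $w=E_\lambda-M_0V$, taking first $M_0$ and then $R$ large. ∎

This completes the proof of Theorem 1.

**Remark.** The two thresholds can differ. Take $m=2$, $q_i=0$, $F_i=\frac12(u_1+u_2)-u_i^2$ and $A^i=a(t)I$, where $a$ is Lipschitz and increases from $1$ to $4$. Then $\mathcal H=\{\bar a\lambda^2+1:1\le\bar a\le4\}$. Formulas (9)–(11) give $\lambda^*=\frac12$ and $c^*=\frac52>2=c_*$. We make no claim about which speeds between the thresholds occur.

## 6. Proof of Theorem 2

### Part (1)

Fix $\lambda\in\mathbb R$, $T>0$ and $p>N+2$. For $0\le\tau\le T$, let $\eta^s(\tau,\cdot)$ be the value at time $s+\tau$ of the solution of $P_\lambda\eta=0$ that equals $1$ at time $s$. Uniformly in $s$, these periodic functions are bounded in $W^{1,2}_p$ on a cell and, by (2), bounded away from zero.

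Let $D(s,s')$ be the uniform distance between the translates of $(A^i,q_i,\mu)$ by the times $s$ and $s'$. The difference $\eta^s-\eta^{s'}$ solves a linear system with zero initial data and a source of $L^p$ norm at most $CD(s,s')$. Hence $\|\eta^s-\eta^{s'}\|_\infty\le CD(s,s')$. It follows that
$$
f(s)=T^{-1}\log\eta^s_1(T,0)=h_{(s,s+T,0,1)}(\lambda)
$$
is continuous and almost periodic. In particular, $f$ has a uniform mean.

By (8), $f$ differs from the moving average $\frac1T\int_s^{s+T}G_\lambda'$ by at most $C_\lambda/T$, with $C_\lambda$ independent of $T$. This average has the same least and upper means as $G_\lambda'$. Therefore
$$
\lceil G_\lambda'\rceil-\lfloor G_\lambda'\rfloor\le2C_\lambda/T\qquad\text{for every }T,
$$
and $G_\lambda'$ has a uniform mean.

By (8) again, $\mathcal H$ consists of a single function $H$. By (10), $\underline k=\kappa=-H$ is concave. By (11), $\lambda^*=\lambda_H$, and so $c^*=\min_{\lambda>0}H(\lambda)/\lambda=c_*$. ∎

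Parts (2) and (3) both follow from the next lemma.

**Lemma 4.** *Let $0<\lambda<\beta<(1+\nu)\lambda$ with $\lfloor c_\beta-c_\lambda\rfloor>0$, and put $\rho=z-X_\lambda(t)$. If $\mathcal LZ=0$ has an entire solution with $Z=(\rho+O(1))E_\lambda$ componentwise, then there is a front with speed $c_\lambda$.*

*Proof.* Now $Y=\beta(X_\lambda-X_\beta)$ satisfies $\lfloor-Y'\rfloor>0$. As in Section 5, $V=\big(\int_t^\infty e^Y\big)E_\beta$ satisfies $V\asymp-\mathcal LV\asymp e^{-\beta\rho}$. Apply Lemma 3 with $j=1$, $W=Z$ and $w=Z+V-M_0E_\lambda$, taking first $M_0$ and then $R$ large. ∎

### Part (2)

On continuous periodic functions, the period map of $P_\lambda$ is compact, strongly positive and analytic in $\lambda$. By the Krein–Rutman theorem, its spectral radius is an algebraically simple eigenvalue with a positive eigenvector. Such an eigenvalue and its normalized eigenvector depend analytically on $\lambda$ [K, Chapter VII]. So we may take
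$$
E_\lambda=e^{k(\lambda)t-\lambda z}\phi_\lambda(t,x),\qquad G_\lambda(t)=k(\lambda)t,
$$
with $\phi_\lambda$ positive and periodic in $(t,x)$, and with $k$ and $\phi_\lambda$ analytic in $\lambda$. By (8), $k=H$.

The function $c_\lambda=k(\lambda)/\lambda$ is analytic and nonconstant, and it is minimal at $\lambda^*$. Hence $k'(\lambda^*)=c^*$, and $c_\beta>c^*$ for $\beta$ slightly larger than $\lambda^*$. Lemma 4 applies at $\lambda=\lambda^*$ with
$$
Z=-\partial_\lambda E_\lambda=e^{-\lambda\rho}(\rho\,\phi_\lambda-\partial_\lambda\phi_\lambda),\qquad\rho=z-c^*t .\qquad∎
$$

### Part (3)

Normalize $J(\eta_\lambda(0))=1$. Take $G_\lambda=\log J(\eta_\lambda)=\int_0^tb_\lambda$, which is Lipschitz by (7) and the Schauder estimates, and put $p_\lambda=e^{-G_\lambda}\eta_\lambda\asymp1$. We first show that, for $\lambda'$ near $\lambda$ and $\epsilon=|\lambda'-\lambda|$,
$$
\|p_{\lambda'}-p_\lambda\|_\infty+\|b_{\lambda'}-b_\lambda\|_\infty\le C\epsilon . \tag{12}
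$$

For positive periodic functions, let $d(v,\tilde v)$ be the oscillation of $\log(v_i/\tilde v_i)$ over $i$ and $x$. Birkhoff's theorem [B] states that a positive linear map whose image of the positive functions has $d$-diameter $\Delta<\infty$ contracts $d$ by the factor $\tanh(\Delta/4)$. By (7), all time-one maps of $P_\lambda$ therefore contract $d$ by a common factor $\vartheta<1$.

By (7) and the gradient estimates, $P_\lambda\eta_{\lambda'}=(P_\lambda-P_{\lambda'})\eta_{\lambda'}=O(\epsilon)\eta_{\lambda'}$. By comparison, the $P_\lambda$-evolution of $\eta_{\lambda'}(t)$ stays within a factor $e^{\pm C\epsilon}$ of $\eta_{\lambda'}$ on $[t,t+1]$. So the number $d_0=\sup_td(\eta_\lambda(t),\eta_{\lambda'}(t))$, which is finite by (7), satisfies
$$
d_0\le\vartheta d_0+2C\epsilon .
$$
Since $J(p_\lambda)=J(p_{\lambda'})=1$, this gives the first bound in (12). For $\epsilon=0$, the same argument shows that the normalized $\eta_\lambda$ is unique, so $b_\lambda$ is well defined.

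By the same comparison, $e^{-G_{\lambda'}(t)}\eta_{\lambda'}$ and $e^{-G_\lambda(t)}\eta_\lambda$ differ by $O(\epsilon)$ on $[t,t+1]$. By the interior Schauder estimates, so do their time derivatives at time $t+1$. Since $b_\lambda=J(\partial_t\eta_\lambda)/J(\eta_\lambda)$, this gives the second bound in (12).

Now $E_{\lambda'}=e^{G_{\lambda'}(t)-\lambda'z}p_{\lambda'}$. By (12), the quotients $(E_\lambda-E_{\lambda'})/(\lambda'-\lambda)$ form a locally bounded family of solutions of $\mathcal Lv=0$. Along a sequence $\lambda'\to\lambda$ they converge to a solution $Z$. By (12) and dominated convergence,
$$
Z=\Big(z-\int_0^t\partial_\lambda b_\lambda+O(1)\Big)E_\lambda .
$$
By hypothesis, $\int_0^t\partial_\lambda b_\lambda=X_\lambda(t)+O(1)$. By part (1), $\lfloor c_\beta-c_\lambda\rfloor=\lfloor c_\beta\rfloor-\lfloor c_\lambda\rfloor>0$. Lemma 4 gives a front with speed $c_\lambda=b_\lambda/\lambda$, whose uniform mean is $c_*=c^*$. ∎

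The quasiperiodic assertion in [VT, Theorem 6] is a special case. There $\partial_\lambda b_\lambda-b_\lambda/\lambda=\mathfrak h(t\xi)$, where $\mathfrak h\in C^s(\mathbb T^n)$ has mean zero, $|k\cdot\xi|\ge C^{-1}|k|^{-\tau}$ for $k\in\mathbb Z^n\setminus\{0\}$, and $s>n+\tau$. Then $\sum_{k\ne0}|\hat{\mathfrak h}(k)|/|k\cdot\xi|<\infty$, so the primitive is bounded.
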